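\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\BiProj}{BiProj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\HT}{ht}
\DeclareMathOperator{\gr}{gr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
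\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Specializing the degree of a rational map]{An elementary proof of the
specialization theorem for the degree of a rational map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cid-Ruiz and Simis that compares the
degree of a rational map over a polynomial ring with the degree of a
specialization. The two degrees are the rank and the dimension of the closed
fiber of a single module over a local ring of the image. The theorem then
follows from linear algebra, Nakayama's lemma and the primitive element
theorem. Neither cohomology nor Zariski's Main Theorem enters the proof.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to give an elementary proof of the main theorem of
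Cid-Ruiz and Simis \cite[Theorem 5.14]{CS}. That theorem concerns a rational map
$\GG:\PP^r_A\dashrightarrow\PP^s_A$ over a polynomial ring
$A=\kk[z_1,\ldots,z_m]$, and the map
$\GG_\alpha:\PP^r_\kk\dashrightarrow\PP^s_\kk$ obtained by substituting a point
$\alpha\in\kk^m$ for the variables $z_i$. It says that the two maps have the
same degree for general $\alpha$. For an individual $\alpha$ it gives conditions
for each of the inequalities $\deg(\GG_\alpha)\le\deg(\GG)$ and
$\deg(\GG_\alpha)\ge\deg(\GG)$, in terms of the exceptional divisor of the
blow-up along the base ideal.

The proof of the inequalities in \cite{CS} compares the specialized Rees algebra
with the Rees algebra of the specialized ideal, analyzes the components of the
special fiber of the graph, and reaches a finite morphism through Zariski's Main
Theorem. The equality is deduced there from two further theorems. These rest on
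dimension bounds for bigraded local cohomology, an Euler characteristic
computation, the saturated special fiber ring of \cite{BCD}, and the
Buchsbaum--Eisenbud exactness criterion.

The equality has since been approached in other ways. Chardin, Cid-Ruiz and
Simis \cite{CCS} derive it from generic freeness of local cohomology. Cid-Ruiz,
Polini and Ulrich \cite[Theorem B]{CPU} use mixed multiplicities to show that
the degree of the image and the projective degrees are lower semicontinuous.
This gives the equality again, and it gives the upper bound whenever the degree
of the image does not drop. When source and target have the same dimension,
Codogni and Kr\"amer \cite[Lemma 4.1]{CK} use Segre classes to show that the
degree is constructible. We know of no second proof of the two inequalities in
the generality of \cite{CS}.

\smallskip

Our proof takes place over the local ring $\OO$ of the image of $\GG$ at the
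generic point of the image of $\GG_\alpha$. There is an explicit $\OO$-algebra
$B$ whose rank is $\deg(\GG)$ and whose closed fiber has dimension
$\deg(\GG_\alpha)$ as a vector space. For general $\alpha$, a multiplication
table shows that $B$ is free, which gives the equality. If the special fiber of
the exceptional divisor has dimension less than $r$, then $B$ is a finite
module, which gives the lower bound. If that dimension is $r$, a change of
denominator in the definition of $B$ restores finiteness and leads to the upper
bound.

The individual ingredients are classical. The closing steps of the two
inequalities, namely Nakayama's lemma and the reduction of a minimal polynomial,
are the ones used in \cite{CS}; for the second, compare
\cite[Ch.~II, \S6.3]{Sh}. Lemma~\ref{lem:finite} adapts the familiar argument
that a projection whose center misses a variety is finite on it
\cite[Ch.~I, \S5.3]{Sh}. It is known that Zariski's Main Theorem can be avoided
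in such projective situations; see \cite{dJ}. The multiplication table argument
is an easy case of generic freeness, and the bound in terms of analytic spread
is the dimension count of \cite[Proposition 5.5(ii)]{CS}. What we contribute is
the reduction of the comparison to $B$, which removes both the specialization of
Rees algebras and the cohomology.

\smallskip

The note is arranged as follows.

Section~\ref{sec:notation} fixes the notation and lists the standard facts on
blow-ups that are needed.

Section~\ref{sec:spec} contains the whole proof. It consists of two lemmas and
the theorem, and it uses no result of \cite{CS}.

Section~\ref{sec:appl} draws some consequences, none of which is needed for the
theorem. We recover the generic constancy of the degree of the image and sharpen
the lower bound to a divisibility. We also determine which hypotheses of the
upper bound are necessary.

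A reader who wants only the proof may go directly to Lemma~\ref{lem:fibers},
Lemma~\ref{lem:finite} and Theorem~\ref{thm:main}.

\section{Terminology and notation}\label{sec:notation}

\begin{setup}\label{setup}
Let $\kk$ be a field and $A=\kk[z_1,\ldots,z_m]$. Grade $R=A[x_0,\ldots,x_r]$ by
the degree in the $x_i$. Let $\bg=(g_0,\ldots,g_s)$ be nonzero forms of degree
$d>0$ in $R$, and let $\I\subset R$ be the ideal they generate. For
$\alpha\in\kk^m$ put $\nn=(z_1-\alpha_1,\ldots,z_m-\alpha_m)\subset A$, identify
$A/\nn$ with $\kk$, and write a bar for reduction modulo $\nn$. We consider only
points $\alpha$ with $\bar g_0\neq0$. (In \cite{CS} all the $\bar g_i$ are
assumed nonzero.)

The tuples $\bg$ and $\bar\bg$ define rational maps
\[
\GG:\PP^r_A\dashrightarrow\PP^s_A
\qquad\text{and}\qquad
\GG_\alpha:\PP^r_\kk\dashrightarrow\PP^s_\kk ,
\]
with images $Y=\Proj A[\bg]$ and $Y_\alpha=\Proj\kk[\bar\bg]$. Let $K\subset L$
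be the function fields of $Y$ and $\PP^r_A$, and let $K_\alpha\subset L_\alpha$
be those of $Y_\alpha$ and $\PP^r_\kk$. Each of these fields consists of the
quotients of two forms of equal degree in the corresponding graded ring. The
\emph{degrees} of the maps are
\[
\deg(\GG)=[L:K]\qquad\text{and}\qquad\deg(\GG_\alpha)=[L_\alpha:K_\alpha],
\]
and a map is \emph{generically finite} if its degree is finite.

Let $\BB=\BiProj R[\I t]\subset\PP^r_A\times_AY$ be the blow-up of $\PP^r_A$
along $\I$, and let $\EE=\BiProj\gr_\I(R)$ be its exceptional divisor. Their
fibers over $\nn$ are denoted by $\BB_\kk=\BB\times_A\kk$ and
$\EE_\kk=\EE\times_A\kk$.
\end{setup}

We use two facts that come with the construction of the blow-up.
\begin{enumerate}
\item[(B1)] The projection $\BB\to\PP^r_A$ identifies $\BB\setminus\EE$ with
$\PP^r_A\setminus V(\I)$. Its fiber over a point $\fP\in V(\I)$ is, up to a field
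extension, the $\Proj$ of the fiber cone of $\I_\fP$. This fiber therefore has
dimension $\ell(\I_\fP)-1$, where $\ell$ denotes analytic spread.

\item[(B2)] Put $C=A[g_1/g_0,\ldots,g_s/g_0]$. The part of $\BB$ over the chart
$\Spec C\subset Y$ is $\Proj C[x_0,\ldots,x_r]$. Here
$C[x_0,\ldots,x_r]=R[\I/g_0]$ is a subring of the fraction field $\Quot(R)$,
graded with $C$ in degree zero.
\end{enumerate}
Recall also that the dimension of a scheme of finite type over a field is the
largest transcendence degree of the residue field of one of its points. The
empty scheme has dimension $-1$.

\section{Specialization}\label{sec:spec}

Throughout this section we keep Setup~\ref{setup} and assume that $\GG$ is
generically finite.

\begin{setup}\label{setup:local}
The fractions $a/b\in L$, with $a,b\in R$ forms of equal degree and
$\bar b\ne0$, form a ring. On this ring \emph{reduction},
$a/b\mapsto\bar a/\bar b$, is a homomorphism to $L_\alpha$. Consider the subring
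\[
\OO=\big\{a/b \;\big|\; a,b\in A[\bg]\text{ forms of equal degree},\
\bar b\neq0\big\}.
\]
It is the local ring of $Y$ at the generic point $y$ of $Y_\alpha$. It is a
localization of $C$, with fraction field $K$. Its maximal ideal $\mm$ contains
$\nn$, and reduction identifies $\OO/\mm$ with $K_\alpha$.

For a form $h\in R$ of degree $e>0$ with $\bar h\neq0$, put
\[
B(h)=\OO\big[\,a/h \;\big|\; a\in R_e\,\big]\subset L,
\qquad\text{and}\qquad B=B(g_0).
\]
Reduction is defined on each ring $B(h)$.
\end{setup}

\subsection{The algebraic lemma}

The first lemma identifies the generic and the closed fiber of $B$ over $\OO$.

\begin{lemma}\label{lem:fibers}
With the notation of Setup~\ref{setup:local}, the following hold.
\begin{enumerate}
\item[\rm(i)] $B(h)$ spans $L$ over $K$.
\item[\rm(ii)] Reduction maps $B(h)$ onto a $K_\alpha$-algebra with fraction
field $L_\alpha$. If $\GG_\alpha$ is generically finite, this algebra is
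$L_\alpha$.
\item[\rm(iii)] The kernel of reduction on $B$ is $\nn B=\mm B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) and (ii). The ring $B(h)$ contains the elements $x_ix_0^{e-1}/h$. Hence the
$K$-algebra it spans has fraction field $L$, and its reduction has fraction
field $L_\alpha$. It remains to recall that a subalgebra of an algebraic field
extension is a field.

(iii) The ring $B$ consists of the fractions $a/b$ in which $b\in A[\bg]$ is a
form of some degree $jd$ with $\bar b\ne0$, and $a\in R_{jd}$. Indeed, these
fractions form a ring containing $\OO$ and the generators of $B$, and each of
them equals $(g_0^j/b)(a/g_0^j)\in B$. If $a/b$ reduces to zero, then
$a=\sum_i(z_i-\alpha_i)a_i$ with $a_i\in R_{jd}$, so $a/b\in\nn B$. Thus the
kernel lies in $\nn B\subset\mm B$, and $\mm B$ reduces to zero.
\end{proof}

\subsection{The geometric lemma}

The hypotheses on the exceptional divisor are used only through the next lemma.

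\begin{lemma}\label{lem:finite}
Suppose that $\GG_\alpha$ is generically finite, and let $h$ be as in
Setup~\ref{setup:local}. If $\dim(\EE_\kk\cap V(h))\le r-1$, then $B(h)$ is a
finitely generated $\OO$-module.
\end{lemma}

\begin{proof}
Let $S=\OO[x_0,\ldots,x_r]\subset\Quot(R)$. Its graded pieces $S_j=\OO R_j$ are
finitely generated $\OO$-modules. By (B2), $\Proj(S/\mm S)$ is the fiber of
$\BB\to Y$ over $y$.

Every point of this fiber lies in $\BB_\kk$, and its residue field contains
$K_\alpha$, which has transcendence degree $r$ over $\kk$. On the other hand,
$\BB_\kk\cap V(h)$ has dimension at most $r-1$. Inside $\EE$ this is the
hypothesis, and outside $\EE$ the set is open in the hypersurface
$V(\bar h)\subset\PP^r_\kk$, by (B1). So $h$ vanishes at no point of the fiber.

It follows that $S/(\mm S+hS)$ is zero in large degrees. By Nakayama's lemma,
$S_j=hS_{j-e}$ for $j\gg0$. Therefore the chain
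$S_0\subset h^{-1}S_e\subset h^{-2}S_{2e}\subset\cdots$, whose union is $B(h)$,
is eventually constant.
\end{proof}

\subsection{The main theorem}

The following is \cite[Theorem 5.14]{CS}, except that part (iii) is stated there
only for algebraically closed $\kk$.

\begin{theorem}[Cid-Ruiz--Simis]\label{thm:main}
In Setup~\ref{setup}, suppose that $\GG$ is generically finite. In parts
{\rm(i)} and {\rm(ii)}, suppose that $\GG_\alpha$ is generically finite as well.
\begin{enumerate}
\item[\rm(i)] One has $\deg(\GG_\alpha)\le\deg(\GG)$ provided that
\begin{enumerate}
\item[\rm(a)] $Y$ is normal,
\item[\rm(b)] $\dim\EE_\kk\le r$, and
\item[\rm(c)] $\kk$ has characteristic zero.
\end{enumerate}
\item[\rm(ii)] One has $\deg(\GG_\alpha)\ge\deg(\GG)$ provided that
$\dim\EE_\kk\le r-1$.
\item[\rm(iii)] If $\kk$ is infinite, there is a dense open set $W\subset\kk^m$
such that $\GG_\alpha$ is generically finite and $\deg(\GG_\alpha)=\deg(\GG)$
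for all $\alpha\in W$.
\item[\rm(iv)] Let $k\ge0$ be an integer with
$\ell(\I_\fP)\le\HT(\fP/\nn R)+k$ for all primes $\fP\subset R$ containing
$(\I,\nn)$. Then $\dim\EE_\kk\le r+k-1$. In particular, condition {\rm(b)} holds
if $k\le1$, and the condition in {\rm(ii)} holds if $k=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The linear forms over $\kk$ that vanish on a given irreducible component of
$\EE_\kk$ form a proper subspace. As $\kk$ is infinite, some nonzero linear form
$h$ vanishes identically on no component. Then
$\dim(\EE_\kk\cap V(h))\le r-1$ by (b), so $B(h)$ is integral over $\OO$ by
Lemma~\ref{lem:finite}.

By (c), the extension $L_\alpha/K_\alpha$ has a primitive element. By
Lemma~\ref{lem:fibers}(ii), it is the reduction $\bar\theta$ of some
$\theta\in B(h)$. The ring $\OO$ is integrally closed by (a), so the minimal
polynomial of $\theta$ over $K$ has coefficients in $\OO$
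\cite[Theorem 9.2]{Mat}. Its reduction is a monic polynomial over $K_\alpha$, of
degree at most $[L:K]$, that vanishes at $\bar\theta$. Hence
$[L_\alpha:K_\alpha]\le[L:K]$.

\smallskip

(ii) Lemma~\ref{lem:finite} applies to $h=g_0$, so $B$ is a finitely generated
$\OO$-module. By Lemma~\ref{lem:fibers}, $B/\mm B=L_\alpha$. By Nakayama's
lemma, $B$ is therefore generated by $[L_\alpha:K_\alpha]$ elements. These
elements span $L$ over $K$, by Lemma~\ref{lem:fibers}(i).

\smallskip

(iii) Let $w_1,\ldots,w_N$ be the quotients by $g_0$ of the monomials of degree
$d$ in the $x_i$. By Lemma~\ref{lem:fibers}(i), $L$ has a $K$-basis
$v_1=1,v_2,\ldots,v_n$ consisting of products of the $w_i$, where $n=\deg(\GG)$.
Write the multiplication table over a common denominator:
\[
w_iv_j=\sum_{l=1}^n\frac{c_{ijl}}{c}\,v_l ,
\]
where $c\neq0$ and the $c_{ijl}$ are forms of equal degree in $A[\bg]$. None of
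this depends on $\alpha$. Let $W$ be the set of $\alpha$ for which the form
$cg_0\cdots g_s$ has nonzero reduction. It is a dense open subset of $\kk^m$.

If $\alpha\in W$, then all $c_{ijl}/c$ lie in $\OO$. The submodule
$\bigoplus_j\OO v_j$ of $B=\OO[w_1,\ldots,w_N]$ then contains $1$ and is stable
under multiplication by the $w_i$, so it equals $B$. Hence $B/\mm B$ has
dimension $n$ over $K_\alpha$. By Lemma~\ref{lem:fibers}, it is a domain with
fraction field $L_\alpha$. Being finite-dimensional, it equals $L_\alpha$, and
so $[L_\alpha:K_\alpha]=n$.

\smallskip

(iv) Let $p\in\EE_\kk$. Its image $\fP\in\PP^r_A$ contains $(\I,\nn)$, and the
residue field of the point $\fP$ has transcendence degree $r-\HT(\fP/\nn R)$
over $\kk$. By (B1), the residue field of $p$ has transcendence degree at most
$\ell(\I_\fP)-1$ over that of $\fP$. The sum of these two numbers is at most
$r+k-1$.
\end{proof}

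\section{Applications}\label{sec:appl}

We keep Setups~\ref{setup} and \ref{setup:local}, with $\GG$ generically finite,
and we put $\KK=\Quot(A)$.

\subsection{The degree of the image}

In \cite{CS}, part (iii) of the theorem is deduced from the generic constancy of
$\deg(Y_\alpha)$ and of $\deg(\GG_\alpha)\deg(Y_\alpha)$
\cite[Theorems 5.20 and 5.17]{CS}. The deduction can now be reversed.

\begin{corollary}
Let $\kk$ be infinite and let $Y_\KK=\Proj\KK[\bg]\subset\PP^s_\KK$. For all
$\alpha$ in a dense open subset of $\kk^m$,
\[
\deg(Y_\alpha)=\deg(Y_\KK)
\qquad\text{and}\qquad
\deg(\GG_\alpha)\deg(Y_\alpha)=\deg(\GG)\deg(Y_\KK).
\]
\end{corollary}

\begin{proof}
By Noether normalization there are $A$-linear combinations
$\bh=(h_0,\ldots,h_r)$ of the $g_i$ such that $\KK[\bg]$ is finite over
$\KK[\bh]$. Let $\HH:\PP^r_A\dashrightarrow\PP^r_A$ be the map they define. A
finite linear projection of $Y_\KK$ onto $\PP^r_\KK$ has degree $\deg(Y_\KK)$,
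so $\deg(\HH)=\deg(\GG)\deg(Y_\KK)$.

The equations of integral dependence of the $g_i$ over $\KK[\bh]$ have a common
denominator in $A$. If it does not vanish at $\alpha$, then $\kk[\bar\bg]$ is
finite over $\kk[\bar\bh]$. If moreover $\GG_\alpha$ is generically finite, we
get $\deg(\HH_\alpha)=\deg(\GG_\alpha)\deg(Y_\alpha)$ in the same way. Now apply
Theorem~\ref{thm:main}(iii) to both $\GG$ and $\HH$.
\end{proof}

\subsection{An exact form of the lower bound}

Here $e(-)$ denotes Hilbert--Samuel multiplicity.

\begin{corollary}
Under the hypotheses of Theorem~\ref{thm:main}{\rm(ii)}, the ideal $\nn\OO$ is
$\mm$-primary and
\[
\deg(\GG_\alpha)=e(\nn\OO)\,\deg(\GG).
\]
In particular, $\deg(\GG)$ divides $\deg(\GG_\alpha)$.
\end{corollary}

\begin{proof}
The ring $B$ is flat over $A$, being a localization of the degree zero part of
$R[1/g_0]$. Since $B/\nn B=L_\alpha$, the $\OO$-module $B/\nn^{j+1}B$ has length
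$\binom{j+m}{m}\deg(\GG_\alpha)$ for every $j\ge0$. As $B$ is a finitely
generated faithful $\OO$-module, it follows that $\nn\OO$ is $\mm$-primary, that
$\dim\OO=m$, and that $e(\nn\OO,B)=\deg(\GG_\alpha)$. Over a Noetherian local
domain, the multiplicity of a finitely generated module is its rank times the
multiplicity of the ring \cite[Theorem 14.8]{Mat}. The rank of $B$ is
$\deg(\GG)$.
\end{proof}

\subsection{The hypotheses of the upper bound}

If one is willing to use Zariski's Main Theorem, condition (b) can be omitted.
We need the following form \cite[Tag 00Q9]{Stacks}. Let $D\to T$ be a ring map
of finite type that is quasi-finite at a prime $\mathfrak q\subset T$, and let
$T'$ be the integral closure of $D$ in $T$. Then $T'_f=T_f$ for some
$f\in T'\setminus\mathfrak q$.

\begin{proposition}
If $\OO$ is integrally closed and $L_\alpha/K_\alpha$ is finite and separable,
then $\deg(\GG_\alpha)\le\deg(\GG)$. In particular,
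Theorem~\ref{thm:main}{\rm(i)} holds without condition {\rm(b)}.
\end{proposition}

\begin{proof}
Since $B/\mm B=L_\alpha$, the map $\OO\to B$ is quasi-finite at the prime
$\mm B$. Let $B'$ be the integral closure of $\OO$ in $B$. By Zariski's Main
Theorem, the reduction of $B'$ is a $K_\alpha$-algebra with fraction field
$L_\alpha$, so it equals $L_\alpha$. Thus a primitive element of
$L_\alpha/K_\alpha$ lifts to an element integral over $\OO$, and we conclude as
in Theorem~\ref{thm:main}(i).
\end{proof}

Neither of the other two conditions can be omitted.

\begin{example}
In both cases below $\alpha=0$, and $\EE$ is empty.

(1) Let $\kk$ have characteristic zero, let $m=r=1$, and take
$\bg=(x_0^2,\;x_1^2,\;x_0^2+z_1x_0x_1)$. Then $\deg(\GG)=1$ and
$\deg(\GG_\alpha)=2$. So (a) is needed.

(2) Let $\kk$ have characteristic $p>0$, let $m=r=2$, and put
$w=z_2x_1-z_1x_2$. Take
\[
\bg=\big(x_0^p,\;x_1^p,\;x_2^p,\;x_0^p+x_0^{p-1}w,\;\ldots,\;
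x_0^p+x_0w^{p-1}\big).
\]
Then $A[\bg]$ is the $p$-th Veronese subring of
\[
A[x_0,w,x_1^p,x_2^p]\simeq A[x_0,U,X_1,X_2]/(U^p-z_2^pX_1+z_1^pX_2).
\]
This hypersurface is smooth outside the locus $z_1=z_2=U=0$, which has
codimension two in it. It is therefore normal by Serre's criterion, and so is
$Y$. With $u_i=x_i/x_0$ we have
\[
K=\KK(u_1^p,\;z_2u_1-z_1u_2)
\qquad\text{and}\qquad
K_\alpha=\kk(u_1^p,u_2^p).
\]
Thus $\deg(\GG)=p$ and $\deg(\GG_\alpha)=p^2$. So (c) is needed.
\end{example}

\end{document}
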